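\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\mev}{m_{\mathrm{ev}}}

\title{On uniform eventowns near the middle layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n=2m$, $k=2t\le m$ and $d=m-k$. We determine asymptotically the largest size of a family of $k$-subsets of an $n$-set with even pairwise intersections, assuming only that $d\to\infty$. The answer is $(1+o(1))G(d/\sqrt m)\binom mt$, where $G$ is one of three explicit functions, selected by the residues of $d$ and $t$.

For large $n$ we also find where the bound $\binom mt$ becomes exact. This happens precisely when $d^2\ge m-2$, unless $8\mid n$ and $4\mid k$, in which case the transition is at $d^2=(3\ln2+o(1))m$. Cherkashin and Prozorov proved the bound for $n>10k^7$. Our main tool is a local limit theorem valid for every binary self-dual code.
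\end{abstract}

\section{Introduction}

\subsection{The eventown problem}

An \emph{eventown} is a family of subsets of $[n]$ in which any two members, distinct or not, share an even number of points. Throughout, $n=2m$. Splitting $[n]$ into $m$ pairs and taking all their unions gives the \emph{atomic} eventown. Its size $2^m$ is the maximum, by the theorem of Berlekamp~\cite{Ber} and Graver~\cite{Gra}. The maximal eventowns are the binary self-dual codes of length $n$, and the atomic one is the direct sum $i_2^m$ of $m$ repetition codes of length two.

Although all these codes have the same size, their weights are distributed differently. Roychowdhury and Vatan~\cite{RV} showed that $i_2^m$ has the largest weight enumerator at positive arguments. Kominers~\cite{Kom} recently strengthened this to domination in the convex order. Both results concern averages over many layers of the cube.

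\subsection{The uniform problem}

Let $\mev(n,k)$ be the largest size of an eventown consisting of $k$-sets, where $k=2t$. By complementation we may assume $k\le m$, and we put
\[
d=m-k,\qquad x=d/\sqrt m .
\]
The $k$-sets of an atomic eventown form an \emph{atomic family} of size $\binom mt$. Frankl and Tokushige~\cite{FT} proved that $\mev(n,k)=\binom mt$ when $n$ is large in terms of $k$. Cherkashin and Prozorov~\cite{CP} proved that $n>10k^7$ suffices, and that in this range only atomic families are extremal. Their linear program is related to a Lov\'asz number studied for fixed $k$ in~\cite{HO,Linz}. For general $k$, the inequality of~\cite{RV} gives $\mev(n,k)=O(\sqrt t)\binom mt$.

We find the asymptotics of $\mev(n,k)$ in every layer whose distance from the middle tends to infinity. This includes the range in which atomic families are far from optimal. For $x>0$ define
\[
g_x(u)=\frac1{\sqrt{1-u}}\exp\Bigl(-\frac{x^2u}{2(1-u)}\Bigr)\quad(0\le u<1),\qquad g_x(1)=0,
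\]
\[
G_1(x)=\max_u\bigl(g_x(u)+g_x(1-u)\bigr),\qquad G_2(x)=\max_u g_x(u),\qquad
G_3(x)=\sup\bigl(\delta+\delta g_x(\lambda)+(1-2\delta)g_x(h)\bigr).
\]
The supremum is over $\delta\in\{\frac14,\frac18,\frac1{16},\dots\}$ and $0\le\lambda\le h\le1$ with $\delta\lambda+(1-2\delta)h\le\frac12$.

\begin{theorem}\label{th:main}
As $d\to\infty$, uniformly in $m\ge d$,
\[
\mev(2m,2t)=(1+o(1))\,G(x)\binom mt,\qquad\text{where}\quad
G=\begin{cases}G_1&\text{if $4\mid d$ and $t$ is even},\\ G_2&\text{if $4\mid d$ and $t$ is odd},\\ G_3&\text{if $4\nmid d$}.\end{cases}
\]
\end{theorem}

The function $g_x$ is largest at $u=\max(0,1-x^2)$. Hence $G_2(x)=x^{-1}e^{(x^2-1)/2}$ for $x\le1$, and $G_2(x)=1$ for $x\ge1$. Clearly $1\le G_3\le G_2\le G_1$, and letting $\delta\to0$ shows that $G_3=G_2$ for $x^2\ge\frac12$. We will see that $G_1(x)=1$ exactly when $x^2\ge3\ln2$, and that $G_1\sim G_2\sim2G_3$ as $x\to0$.

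Beyond the point where $G$ reaches $1$, the result is exact.

\begin{theorem}\label{th:exact}
Fix $0<\varepsilon<1$, let $m$ be sufficiently large, and let $1\le t\le m/2$.
\begin{enumerate}
\item[(i)] Suppose that $4\nmid d$ or $t$ is odd. Then $\mev(2m,2t)=\binom mt$ if and only if $d^2\ge m-2$. For $d^2>m-2$ all extremal families are atomic. For $d^2=m-2$ there are exactly eight extremal families up to isomorphism.
\item[(ii)] Suppose that $4\mid d$ and $t$ is even. If $d^2\le(3\ln2-\varepsilon)m$, then $\mev(2m,2t)>\binom mt$. If $d^2\ge(3\ln2+\varepsilon)m$, then $\mev(2m,2t)=\binom mt$ and all extremal families are atomic.
\end{enumerate}
\end{theorem}

Thus, for large $n$, the hypothesis $n>10k^7$ is replaced by $n\ge2k+1+\sqrt{4k-7}$ in case (i), and by $n\ge2k+\sqrt{(12\ln2+o(1))k}$ in case (ii). Remark~\ref{rem:open} lists what remains open.

The key step is Lemma~\ref{lm:key}: near the middle, the weight distribution of any self-dual code is locally a mixture of Gaussians. The variance in the mixture is governed by a subadditive function on the code. Optimizing over such functions produces $G_1$, $G_2$ and $G_3$.

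\paragraph{Structure of the paper.}
Section~\ref{sec:codes} collects the preliminaries on codes. Section~\ref{sec:outline} states the key lemma and derives Theorem~\ref{th:main} for $x\le2$. Section~\ref{sec:key} proves the key lemma. Section~\ref{sec:exact} proves Theorem~\ref{th:exact} and, with it, the remaining range of Theorem~\ref{th:main}.

\section{Self-dual codes and their weight enumerators}\label{sec:codes}

We identify sets with binary vectors. The letter $\kappa$ denotes a positive absolute constant that may change from line to line. Let $N_j(C)$ be the number of words of weight $j$ in a code $C$. Then $\mev(n,k)$ is the maximum of $N_k(C)$ over self-dual codes $C$ of length $n$. Fix such a code. The symbols $\E$ and $\Pr$ refer to a uniformly random $c\in C$ unless stated otherwise. For the standard facts below see~\cite{Elk,RS}.

For $q\in\F_2^n$, the character $\chi_q(c)=(-1)^{q\cdot c}$ of $C$ is trivial exactly when $q\in C$. The function $\chi_*(c)=(-1)^{|c|/2}$ is also a character of $C$. The coset $C^*=\{q:\chi_q=\chi_*\}$ is the \emph{shadow}, and all its weights are congruent to $m$ modulo $4$. Put
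\[
S(c)=n-2|c|,\qquad R(c)=1+(-1)^t\chi_*(c).
\]
Thus $|c|=k$ means $S=2d$. We have $R=2$ if $S\equiv2d\pmod8$, and $R=0$ otherwise. Expanding a product over the coordinates gives, for $s\in\F_2^n$ and $\zeta\in\mathbb C$,
\begin{equation}\label{eq:mw}
\E\bigl[\chi_se^{\zeta S}\bigr]=\sum_{q\in C+s}(\cosh\zeta)^{n-|q|}(\sinh\zeta)^{|q|}.
\end{equation}

For $0\le\theta\le\pi/4$, give the vector $q$ the \emph{mass} $\omega_\theta(q)=(\cos\theta)^{n-|q|}(\sin\theta)^{|q|}$, and put $F(\theta)=F_C(\theta)=\omega_\theta(C)$. The MacWilliams identity says that $\omega_\theta(C+s)=\sum_{c\in C}\chi_s(c)\omega_{\pi/4-\theta}(c)$. Hence
\begin{equation}\label{eq:sym}
F(\theta)=F(\pi/4-\theta),\qquad \omega_\theta(C^*)\le F(\theta).
\end{equation}

Fix an information set $I$ with complement $I'$. Then $C=\{(y,Ay):y\in\F_2^I\}$ with $A^{-1}=A^{\mathsf T}$. Denote the rows of $A$ by $a_j$ ($j\in I'$) and its columns by $a^i$ ($i\in I$). Let $\mu$ be the law of independent bits, each equal to $1$ with probability $\sin^2\theta$, and put $\gamma=\sin2\theta$. Then
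\[
\omega_\theta(y,y')=\sqrt{\mu(y)\mu(y')},\qquad \sum_y\sqrt{\mu(y)\mu(y+a)}=\gamma^{|a|}.
\]
By the Cauchy--Schwarz inequality $F\le1$. This is the bound of~\cite{RV}, and this way of proving it comes from~\cite{Kom}. The same argument gives two more bounds, in any coset of $C$:
\begin{itemize}
\item[(M1)] the vectors avoiding a set $J\subseteq I$ have total mass at most $(\cos\theta)^{|J|}$;
\item[(M2)] given $\ell$ disjoint pairs joining $I$ to $I'$, the vectors meeting each of them in exactly one point have total mass at most $\gamma^\ell$.
\end{itemize}
The bits of a random $c\in C$ are independent on $I$, and also on $I'$. So if $S_J=\sum_{j\in J}(-1)^{c_j}$ for $J\subseteq[n]$, then Hoeffding's inequality gives
\begin{equation}\label{eq:tail}
\Pr(|S_J|\ge2z)\le4e^{-z^2/(2|J|)}.
\end{equation}

A \emph{matching} $M$ is a set of disjoint pairs in $[n]$. A word $c$ \emph{splits} a pair $P$ if $\chi_P(c)=-1$. A \emph{class} of $M$ is a maximal set of pairs with the same character on $C$. Let $f=n-2|M|$ be the number of uncovered points, and let $2^\rho$ be the order of the group generated by the characters $\chi_P$, $P\in M$. Let $\nu(c)$ be the number of pairs that $c$ does not split, and put
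\[
u(c)=\frac12-\frac1{2m}\sum_{P\in M}\chi_P(c),\qquad\text{so that}\qquad m(1-u)=\nu+f/4 .
\]
Since $mu$ is $f/4$ plus the number of split pairs, $u$ is \emph{subadditive}: $u(c+c')\le u(c)+u(c')$. Its mean on any subcode is at most $\frac12$.

\section{Outline of the proof of the asymptotic formula}\label{sec:outline}

The following local limit theorem is proved in Section~\ref{sec:key}.

\begin{lemma}\label{lm:key}
Let $d$ be large and $x\le d^{0.01}$. Every self-dual code $C$ has a matching for which
\begin{equation}\label{eq:key}
N_k(C)\Big/\binom mt=\E\bigl[R\,g_x(u)\bigr]+O\bigl(d^{-0.1}(1+1/x)\bigr).
\end{equation}
Moreover, \eqref{eq:key} holds for every matching with $\rho=O(\log d)$ and $f\le d^{1.3}$.
\end{lemma}

Two more lemmas bound the main term.

\begin{lemma}\label{lm:flag}
If $u:\Gamma\to[0,1]$ is a subadditive function of mean at most $\frac12$ on a finite $\F_2$-vector space, then the mean of $g_x(u)$ is at most $G_3(x)$.
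\end{lemma}

\begin{proof}
We may assume $x^2<\frac12$, since otherwise $G_3=\max g_x$. With $V=1-u$ one has $g_x''/g_x=(3V^2-6x^2V+x^4)/(4V^4)$. So $g_x$ is convex on $[0,u_0]$ and concave on $[u_0,1-x^2]$, where $u_0=1-(1+\sqrt{2/3})x^2>0$. Truncation from above preserves subadditivity, so we may assume $u\le1-x^2$.

Put $v=\min(u,u_0)$, and let $\E$ denote the mean over $\Gamma$. If $v\equiv u_0$, Jensen's inequality gives $\E g_x(u)\le g_x(\E u)\le G_3$, by letting $\delta\to0$. Otherwise write
\[
\E v=\delta\lambda+(1-2\delta)u_0,\qquad\delta\in\{\tfrac12,\tfrac14,\dots\},\quad0\le\lambda<u_0 .
\]
After adding dummy coordinates to $\Gamma$, the number $Q=\delta|\Gamma|$ is an integer power of two. List the values of $v$ as $v_1\le v_2\le\cdots$, and put $\Sigma_s=v_1+\dots+v_s$.

Kneser's theorem~\cite{Kne} states that $|X+Y|\ge|X+H|+|Y+H|-|H|$, where $H$ is the stabilizer of $X+Y$. As $|H|$ is a power of two, $|X|+|Y|>2Q$ implies $|X+Y|\ge2Q$ for nonempty $X,Y$. By subadditivity, $v_i+v_{2Q+1-i}\ge v_{2Q}$ for $1\le i\le Q$. Therefore
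\[
\Sigma_s\ge(s-Q)v_{2Q}\quad(Q\le s\le2Q),\qquad\Sigma_s\ge Q\lambda+(s-2Q)u_0\quad(s\ge2Q),
\]
where the second bound follows from $v\le u_0$. These bounds have two consequences.

First, $\Sigma_s\ge(s-Q)\lambda$ for $Q\le s\le2Q$. This is clear if $v_{2Q}\ge\lambda$, and otherwise $\Sigma_s\ge\Sigma_{2Q}-(2q-s)\lambda$ with $q=Q$. So the sequence consisting of $Q$ zeros, $Q$ copies of $\lambda$ and $|\Gamma|-2Q$ copies of $u_0$ majorizes $(v_i)$. By Karamata's inequality,
\[
\E g_x(v)\le\delta+\delta g_x(\lambda)+(1-2\delta)g_x(u_0).
\]
If $\delta=\frac12$, then $\lambda=2\E v$ and the right side is the value of the triple $(\frac14,0,\lambda)$ in the definition of $G_3$.

Second, $v_{2Q}<u_0$, since otherwise $\E v\ge\delta u_0+(1-2\delta)u_0$. So $u-v$ vanishes outside a set of density $1-2\delta$. For $\delta=\frac12$ this finishes the proof. For $\delta\le\frac14$, put $h=u_0+\E(u-v)/(1-2\delta)$. Jensen's inequality on that set gives
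\[
\E\bigl[g_x(u)-g_x(v)\bigr]\le(1-2\delta)\bigl(g_x(h)-g_x(u_0)\bigr).
\]
Add the last two displays and note that $\delta\lambda+(1-2\delta)h=\E u\le\frac12$.
\end{proof}

\begin{lemma}\label{lm:calc}
Let $0\le u\le1$. If $x\ge1$, then $g_x(u)\le1-u^2/5$. If $x^2\ge3\ln2+\varepsilon$ with $0\le\varepsilon\le1$, then
\[
g_x(u)+g_x(1-u)\le1-\varepsilon u(1-u)/4 .
\]
\end{lemma}

\begin{proof}
The first claim follows from $2\ln g_1(u)=\sum_{j\ge2}(1/j-1)u^j\le-u^2/2$.

Increasing $x^2$ by $\varepsilon$ multiplies $g_x(u)$ by at most $e^{-\varepsilon u/2}$. So for the second claim it suffices to treat $x^2=3\ln2$ and $\varepsilon=0$. With $\tau=u/(1-u)$ and $\psi(\tau)=((1+\tau)2^{-\tau})^{3/2}$, the claim becomes
\[
\psi(\tau)+\tau\psi(1/\tau)\le1+\tau\qquad(0<\tau\le1).
\]
On $[0,\infty)$ the function $\psi$ is first concave and then convex, with inflection point near $1.62$. Its tangent $L$ at $1$ satisfies $\psi(3)<0.36<0.42<L(3)$, so $\psi\le L$ on $[0,3]$. Since $L(\tau)+\tau L(1/\tau)=1+\tau$, this settles $\tau\ge\frac13$. For $\tau<\frac13$ use $\psi(\tau)\le1+\psi'(0)\tau<1+\tau/2$ and $\psi(1/\tau)\le\psi(3)<\frac12$.
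\end{proof}

As $2g_x(\frac12)=2^{3/2}e^{-x^2/2}$, it follows that $G_1(x)=1$ if and only if $x^2\ge3\ln2$. Lemma~\ref{lm:flag} with $\Gamma=\F_2$ gives $G_1\le2G_3$. In particular, the error in~\eqref{eq:key} is $o(G_3(x))$.

\begin{proof}[Proof of Theorem~\ref{th:main} for $x\le2$]
\emph{Upper bound.} We show that $\E[Rg_x(u)]\le G(x)$ for every matching. If $\chi_*$ is not a product of characters $\chi_P$, then $R$ has mean $1$ and is independent of $u$. Lemma~\ref{lm:flag} then gives the bound $G_3$.

Suppose instead that $\chi_*=\prod_{P\in U}\chi_P$ for some $U\subseteq M$. The union of $U$ lies in the shadow, so $2|U|\equiv m\pmod4$. Any union of pairs that lies in $C$ splits no pair, so it has $\chi_*=1$ and consists of an even number of pairs. Thus every relation among the $\chi_P$ has even length, and some $c_1\in C$ splits all the pairs. We have
\begin{equation}\label{eq:flip}
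u(c+c_1)=1-u(c),\qquad\chi_*(c_1)=(-1)^{m/2}.
\end{equation}
If $\chi_*=1$, then $4\mid m$. In this case the main term is $0$ for odd $t$, and for even $t$ it equals $\E[g_x(u)+g_x(1-u)]\le G_1$.

If $\chi_*\ne1$, the main term is the mean of $g_x(u)$ on $\{R=2\}$, which is at most $G_2$. It remains to improve this when $4\nmid d$. For even $t$ the set $\{R=2\}$ is a subcode, and Lemma~\ref{lm:flag} applies. For odd $t$ we must have $4\mid m$. Then adding $c_1$ preserves $R$, and the mean is at most $G_1/2\le G_3$.

\emph{Lower bound.} For a self-orthogonal code $D\subseteq\F_2^m$ of bounded dimension, take Plotkin's construction
\[
C=\{(y,y+v):y\in D^\perp,\ v\in D\},\qquad M=\{\{i,m+i\}:i\in[m]\}.
\]
This code is self-dual, with $f=0$, $\rho=\dim D$, $u=|v|/m$ and $\chi_*=(-1)^{|v|/2+|y|}$. So~\eqref{eq:key} applies to $M$. If $D$ contains the all-ones vector, then $\chi_*=(-1)^{|v|/2}$. Otherwise $R$ has mean $1$ and is independent of $v$. Passing to a subsequence, we assume $x\to x_*\in[0,2]$ and that the residues of $m$ and $t$ modulo $4$ are fixed.

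Let $x_*>0$, and fix a nearly optimal triple $(\delta,\lambda,h)$ for $G_3(x_*)$, with $\delta=2^{-N}$ and $\delta\lambda+(1-2\delta)h<\frac12$. Let $D$ be the image of $\F_2^N$ under $m$ linear functionals, chosen as follows. Every nonzero functional is used $\lambda m/2^{N-1}$ times, and those vanishing on $e_1$ are used a further $(h-\lambda)m/2^{N-2}$ times. These numbers are rounded down to even integers, which makes $D$ self-orthogonal. Their total is at most $2(\delta\lambda+(1-2\delta)h)m<m$, and the remaining coordinates are zero. Up to $o(1)$, the function $u$ takes the values $0,\lambda,h$ with probabilities $\delta,\delta,1-2\delta$. So $G_3(x_*)$ is approached in every residue class. This also gives $G_2(x_*)$ when $x_*^2\ge\frac12$.

For the other cases let $0<V<\frac12$. Partition $[m]$ into a main block and $N$ small blocks, each of length $2Vm/N+O(1)$ and divisible by $4$. Let $D$ be spanned by the blocks, with $N$ a large constant. For most $v$ containing the main block, $(1-u)/V$ is close to $1$. For most of the other $v$, the ratio $u/V$ is close to $1$.
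\begin{itemize}
\item If $4\mid m$ and $t$ is even, then $R=2$ and the main term approaches $g_x(1-V)+g_x(V)$.
\item If $m\equiv2\pmod4$ and $t$ is odd, then $R=2$ exactly when $v$ contains the main block. The main term approaches $g_x(1-V)$.
\end{itemize}
For $x_*>0$, a suitable fixed $V$ approaches $G_1(x_*)$ in the first case. In the second case, $V=x_*^2$ gives $G_2(x_*)$ when $x_*^2<\frac12$.

Finally let $x_*=0$, and take $V=x^2$, so that $Vm=d^2\to\infty$. Both cases above give $G_2(x)$ asymptotically. If $4\nmid d$, remove one or two points from the main block so that its length is even. Then $R$ is independent of $v$, and we get $G_2(x)/2$. These values are the required ones. Indeed, $g_x\le\sqrt3$ on $[0,\frac23]$, while an admissible triple has $\lambda\le\frac23$, and also $h\le\frac23$ unless $\delta=\frac14$. Hence $G_1=G_2+O(1)$ and $G_3=G_2/2+O(1)$.
\end{proof}

\section{Proof of Lemma~\ref{lm:key}}\label{sec:key}

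\subsection{Auxiliary lemmas}

The first lemma says that a code with large $F(\theta)$ is close to a code with many words of weight two. Its first step is in the spirit of Chang's lemma~\cite{Cha}.

\begin{lemma}\label{lm:inverse}
Let $0<\theta\le\pi/8$ and $\Delta\ge1$. If $F(\theta)\ge e^{-\Delta}$, then there is a matching, with all pairs joining $I$ to $I'$, such that $\rho=O(\Delta)$ and $f=O(\Delta^2/\theta^2)$.
\end{lemma}

\begin{proof}
In this proof $y$ has law $\mu$, so $\E(-1)^{a\cdot y}=(\cos2\theta)^{|a|}\le e^{-2\theta^2|a|}$. For any set $L$ of rows, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:proj}
e^{-\Delta}\le F(\theta)\le\sum_{z\in\F_2^L}\sqrt{\Pr\bigl((Ay)|_L=z\bigr)\mu(z)} .
\end{equation}

\emph{Step 1.} Put $\ell=\lceil20\Delta\rceil$. Take a maximal set $L$ of at most $\ell$ rows such that every nonempty sum of them has weight at least $\ell/\theta^2$. By Fourier inversion, each probability in~\eqref{eq:proj} is at most $2^{-|L|}(1+2^\ell e^{-2\ell})\le2^{1-|L|}$. So
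\[
e^{-\Delta}\le\sqrt2\,\bigl(\cos(\pi/4-\theta)\bigr)^{|L|}\le\sqrt2\,e^{-0.079|L|},
\]
and $|L|<\ell$. Let $E$ be the span of these rows. By maximality, every row can be written as $a_j=r_j+b_j$ with $r_j\in E$ and $|b_j|<\ell/\theta^2$.

\emph{Step 2.} Choose rows $j_1,j_2,\dots$ for as long as possible so that $b_{j_i}$ has $w_i\ge2$ points outside the earlier sets $b_{j_1},\dots,b_{j_{i-1}}$. Let $T$ be the union of the chosen sets, so $|T|=\sum w_i$. Every $b_j$ has at most one point outside $T$.

For a linear functional $\sigma$ on $E$, put $Y^\sigma_i=\sigma(r_{j_i})+b_{j_i}\cdot y$. Apply~\eqref{eq:proj} to the chosen rows. Each probability there is at most $\sum_\sigma\Pr(Y^\sigma=z)$. Define $\theta_i\in[\theta,\pi/4]$ by $\cos2\theta_i=(\cos2\theta)^{w_i}$. Given the earlier coordinates of $Y^\sigma$, the probability that $Y_i^\sigma=1$ equals $\sin^2\alpha$ for some $\alpha\in[\theta_i,\pi/2-\theta_i]$. Also
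\[
\sin\alpha\sin\theta+\cos\alpha\cos\theta\le\cos(\theta_i-\theta).
\]
Summing over the coordinates of $z$ from last to first, we get $e^{-\Delta}\le2^\ell\prod_i\cos(\theta_i-\theta)$.

Since $w_i\ge2$, we have $\sin^2\theta_i\ge2\sin^2\theta\cos^2\theta\ge1.7\sin^2\theta$. Since $w_i\theta^2<\ell$, we have $\sin^2\theta_i\ge\kappa w_i\theta^2/\ell$. Hence $(\theta_i-\theta)^2\ge\kappa w_i\theta^2/\ell$, and $|T|=O(\Delta^2/\theta^2)$.

\emph{Step 3.} Exchange the roles of $I$ and $I'$. This gives a space $E'$ of dimension less than $\ell$, a set $T'\subseteq I'$ of size $O(\Delta^2/\theta^2)$, and decompositions $a^i=r^i+b^i$. Here $r^i\in E'$, and $b^i$ has at most one point outside $T'$. Let $T''=T'\cup\bigcup_{i\in T}b^i$, so that $|T''|\le|T'|+|T|$.

The submatrix of $A$ with rows outside $T''$ and columns in $T$ has rank less than $\ell$. So for $j\notin T''$, the vectors $b_j|_T=a_j|_T+r_j|_T$ lie in a space of dimension at most $2\ell$. Consequently there is a space $E''$ of dimension at most $3\ell$ such that, for all $j\notin T''$, we have $a_j+\epsilon_j\in E''$ with $|\epsilon_j|\le1$.

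The rows are linearly independent, so at least $m-|T''|-3\ell$ distinct unit vectors occur among the $\epsilon_j$. For each of them choose one such $j$, and pair $j$ with the point of $\epsilon_j$. The character of this pair is $(-1)^{(a_j+\epsilon_j)\cdot y}$. Thus $\rho\le3\ell$ and $f\le2|T''|+6\ell$.
\end{proof}

The second lemma handles small $\theta$. Its matching comes from the words of weight four, whose structure is classical~\cite{PS} and is also used in~\cite{CP}.

\begin{lemma}\label{lm:small}
There is a matching $M_0$ such that, for every $0<\theta\le\pi/8$, the vectors of $C\cup C^*$ that are not unions of pairs of $M_0$ have total mass $O(\theta\log(1/\theta))$.
\end{lemma}

\begin{proof}
Call $i,i'\in I$ related if $|a^i+a^{i'}|\le2$. Since $A^{\mathsf T}A$ is the identity, $(a^{i_0}+a^i)\cdot(a^{i_0}+a^{i'})=1$ for distinct $i_0,i,i'$. So if $i$ and $i'$ are related to $i_0$, these two $2$-sets share exactly one point, and $i$ is related to $i'$. We call the equivalence classes \emph{clusters}, and define clusters in $I'$ in the same way from $A^{\mathsf T}$.

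Let $Q\subseteq I$ be a cluster with $|Q|\ge3$, and let $i_0\in Q$. The $2$-sets $a^{i_0}+a^i$, for $i\in Q\setminus\{i_0\}$, pairwise intersect. They are linearly independent, so they contain no triangle and form a star. Write them as $\{\pi(i_0),\pi(i)\}$, and put $P_i=\{i,\pi(i)\}$. Then $P_i+P_{i'}\in C$ for all $i,i'\in Q$.

The set $\pi(Q)$ lies in a cluster $Q'$. The same construction maps $Q'$ injectively into a cluster of $I$, which is $Q$ because a word is determined by its part in $I'$. Thus $\pi(Q)=Q'$, and the clusters of size at least three on the two sides correspond bijectively. Let $M_0$ consist of all the pairs $P_i$.

Let $U=\{(y,Ay+s)\}$ be $C$ or $C^*$, and let $J\subseteq I$ meet every cluster in at most two points. We claim that
\begin{equation}\label{eq:touch}
\omega_\theta\{q\in U:q\cap J\ne\emptyset\}\le(1+\gamma^2|J|)\tan\theta .
\end{equation}
Put $\alpha(y)=\sqrt{\mu(y)}$ and $\beta(y)=\sqrt{\mu(Ay+s)}$. For $i\in J$, put $\beta_i(y)=\beta(y+e_i)/(|y\cap J|+1)$ if $i\notin y$, and $\beta_i(y)=0$ otherwise. The left side of~\eqref{eq:touch} equals $\tan\theta\,\langle\alpha,\sum_i\beta_i\rangle$. We have $\|\alpha\|=1$, $\sum_i\|\beta_i\|^2\le1$ and $\langle\beta_i,\beta_{i'}\rangle\le\gamma^{|a^i+a^{i'}|}$. The exponent is at least $4$ for unrelated points. So $\|\sum_i\beta_i\|^2\le1+\gamma^2|J|+\gamma^4|J|^2$, which proves~\eqref{eq:touch}.

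Let $N=\lceil2\theta^{-2}\log(1/\theta)\rceil$. If $I$ has at least $N$ clusters, let $J$ consist of $N$ pairwise unrelated points. By~\eqref{eq:touch} and (M1), the whole of $U$ has mass $O(\theta\log(1/\theta))$.

Otherwise $M_0$ leaves at most $2N$ points uncovered on each side. By~\eqref{eq:touch} and its analogue for $I'$, the vectors meeting these points have mass $O(\theta\log(1/\theta))$. Every $q\in U$ is orthogonal to the weight-four words $P_i+P_{i'}$, so within a cluster it splits either all pairs or none. By (M2), the vectors that split some pair have mass at most $N\gamma^3=O(\theta\log(1/\theta))$.
\end{proof}

\subsection{Proof of the key lemma}

Put $B=e^{-x^2/2}$ and $\eta=d/(2m)$. Note that $B\ge e^{-d^{0.02}}$ and $\eta\le d^{-0.98}$. Let $\varphi(v)=\sqrt{2/(\pi v)}\,e^{-d^2/(2v)}$, with $\varphi(0)=0$. Then $\varphi(m(1-u))=g_x(u)\varphi(m)$, and Stirling's formula gives $2^{-m}\binom mt=\varphi(m)(1+O(1/d))$. So it suffices to prove
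\begin{equation}\label{eq:goal}
\Pr(S=2d)=\E\bigl[R\,\varphi(\nu+f/4)\bigr]+O(d^{-1.1}B).
\end{equation}

Write $\zeta=\eta+\mathrm i\theta$ and
\[
\mathcal I[H]=\frac2\pi\int_{-\pi/8}^{\pi/8}H(\zeta)e^{-2d\zeta}\,d\theta .
\]
For every word, $R\,\mathcal I[e^{\zeta S}]$ is the indicator of the event $S=2d$. Let $H_{\nu,f}=(\cosh2\zeta)^\nu(\cosh\zeta)^f$ and $v=\nu+f/4\le m$. On the interval of integration,
\begin{equation}\label{eq:decay}
|H_{\nu,f}(\zeta)e^{-2d\zeta}|\le Be^{-\kappa v\theta^2},\qquad\log H_{\nu,f}(\zeta)=2v\zeta^2+O(v|\zeta|^4).
\end{equation}
The function $e^{2v\zeta^2}$ obeys the same upper bound, and the corresponding integral over all real $\theta$ equals $\varphi(v)$. Therefore, for $v\ge d^{1.2}$,
\begin{equation}\label{eq:gauss}
\mathcal I[H_{\nu,f}]=\varphi(v)+O\bigl(B(\eta^4\sqrt m+v^{-3/2})\bigr)=\varphi(v)+O(d^{-1.5}B).
\end{equation}

\paragraph{The structured case.}
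Suppose that $M$ is a matching with $\rho=O(\log d)$ and $f\le d^{1.3}$, and let $J$ be its set of uncovered points. Partition $C$ into \emph{cells}. The cell of $c$ consists of the words obtained from $c$ by flipping an even number of pairs that $c$ does not split. On a cell, $\nu$, $R$ and $S_J$ are constant. The bits on the unsplit pairs run over a coset of a linear code $L\subseteq\F_2^\nu$ of codimension at most $\rho+1$.

By~\eqref{eq:tail}, the cells with $|S_J|>d^{0.7}$ have total probability $O(e^{-\kappa d^{0.1}})$. On any other cell with $\nu\le d^{1.9}$, Hoeffding's inequality bounds the conditional probability of $S=2d$ by $2^{\rho+1}e^{-\kappa d^{0.1}}$, and $\varphi(\nu+f/4)$ is also $O(e^{-\kappa d^{0.1}})$. Both kinds of cells are absorbed by the error term in~\eqref{eq:goal}.

On each remaining cell,
\[
\E[e^{\zeta S}\mid\text{cell}]=e^{\zeta S_J}H_{\nu,0}(\zeta)\sum_{z\in L^\perp}\pm(\tanh2\zeta)^{|z|},
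\]
where the term $z=0$ equals $1$. Here $\tau=|\tanh2\zeta|$ is at most $1$ and is $O(|\zeta|)$. Projecting $L^\perp$ onto an information set shows that the other terms have absolute sum at most $(1+\tau)^{\rho+1}-1$. So the conditional expectation equals
\[
H_{\nu,0}(\zeta)\bigl(1+O(d^{0.7}|\zeta|e^{O(\rho|\theta|)})\bigr).
\]
By~\eqref{eq:decay}, the error contributes $O\bigl(Bd^{0.7}(\eta\nu^{-1/2}+\nu^{-1})\bigr)=O(d^{-1.2}B)$ to $\mathcal I$. On $[d^{1.9},m]$ we have $|\varphi'|\le d^{-2.75}B$, so $\varphi(\nu)=\varphi(\nu+f/4)+O(d^{-1.4}B)$. Now~\eqref{eq:gauss} gives~\eqref{eq:goal}. This proves the second assertion of the lemma.

\paragraph{The remaining case.}
Put $\theta_0=d^{-0.6}$. If $F(\theta)\ge d^{-2}$ for some $\theta\in[\theta_0,\pi/8]$, then Lemma~\ref{lm:inverse} places us in the structured case. By~\eqref{eq:sym} we may therefore assume that
\begin{equation}\label{eq:minor}
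F(\theta)<d^{-2}\qquad(\theta_0\le\theta\le\pi/4-\theta_0).
\end{equation}

Take $M=M_0$. By~\eqref{eq:mw}, $\E[Re^{\zeta S}]$ is a sum over $C$ plus $(-1)^t$ times a sum over $C^*$. The terms indexed by unions of pairs add up to
\[
\E\Bigl[R\,(\cosh\zeta)^f\prod_{P\in M}(\cosh^2\zeta+\chi_P\sinh^2\zeta)\Bigr]=\E[R\,H_{\nu,f}(\zeta)].
\]
The term indexed by $q$ has absolute value $(\cosh2\eta)^m\omega_{\theta'}(q)$, where $\cos2\theta'=\cos2\theta/\cosh2\eta$. Note that $(\cosh2\eta)^me^{-2d\eta}\le B$.

For $|\theta|\le\theta_0$ we have $\theta'=O(\theta_0)$. By Lemma~\ref{lm:small}, the vectors that are not unions of pairs then have mass $O(\theta_0\log d)$. For $\theta_0\le|\theta|\le\pi/8$ they have mass $O(d^{-2})$, by~\eqref{eq:sym} and~\eqref{eq:minor}. Hence
\[
\Pr(S=2d)=\E\bigl[R\,\mathcal I[H_{\nu,f}]\bigr]+O(Bd^{-1.2}\log d).
\]

It remains to discard the words with $\nu+f/4<d^{1.2}$, to which~\eqref{eq:gauss} does not apply. The same expansion, for $C$ alone and at $\zeta=\mathrm i\theta_0$, gives
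\[
\E\bigl[(\cos2\theta_0)^\nu(\cos\theta_0)^f\bigr]\le F(\theta_0)<d^{-2}.
\]
The integrand is positive, and it is at least $\kappa$ on the words in question. So these words have probability $O(d^{-2})$. On them, both $\mathcal I[H_{\nu,f}]$ and $\varphi(\nu+f/4)$ are $O(B)$. This proves~\eqref{eq:goal} and Lemma~\ref{lm:key}.\qed

\section{The threshold and uniqueness}\label{sec:exact}

\subsection{Codes with many words of weight two}

The words of weight two in a self-dual code split off as direct summands. So every such code has the form $i_2^{m-r}\oplus K$, where $K$ is self-dual of length $2r$ and has no word of weight two. Gleason's theorem~\cite{RS} states that
\[
\sum_jN_{2j}(K)z^j=\sum_{0\le i\le r/4}b_i(1+z)^{r-4i}\bigl(z(1-z)^2\bigr)^i .
\]
Comparing coefficients gives $b_0=1$, $b_1=-r$ and $b_2=N_4(K)+r(r-11)/2$. Elkies~\cite[Theorem~1A and the discussion after it]{Elk} proved that $b_2\ge0$. He also showed that, for $r\ge1$, equality holds for exactly seven codes, one for each $r\in\{4,6,7,8,9,10,11\}$. We call them the \emph{Elkies codes}. The first is the extended Hamming code.

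Let $\Gamma_i$ be the coefficient of $z^t$ in $(1+z)^{m-4i}(z(1-z)^2)^i$. Then
\begin{equation}\label{eq:gleason}
N_k(i_2^{m-r}\oplus K)=\binom mt-r\Gamma_1+\sum_{2\le i\le r/4}b_i\Gamma_i,\qquad
\Gamma_1=\binom{m-2}{t-1}\frac{d^2-(m-2)}{(m-2)(m-3)} .
\end{equation}
Thus each Elkies code gives more than $\binom mt$ words when $d^2<m-2$, and exactly $\binom mt$ words when $d^2=m-2$.

For $t<m^{0.1}$ and large $m$ we have $n>10k^7$, and Theorem~\ref{th:exact} follows from the theorem of~\cite{CP} quoted in the introduction. So for the next four lemmas assume that
\[
m\text{ is large},\qquad t\ge m^{0.1},\qquad d^2\ge m-2 .
\]
Define $\theta$ by $\sin^2\theta=p=t/m$, and put $\theta_*=\min(\theta,\pi/4-\theta)$. As $\cos2\theta=d/m$, we have
\begin{equation}\label{eq:star}
m\sin^22\theta_*\ge\min(2t,x^2).
\end{equation}
Call a quantity \emph{negligible} if it is $O(e^{-m^\kappa})\binom mt$. Every word of weight $k$ has mass $p^t(1-p)^{m-t}\ge\bigl((m+1)\binom mt\bigr)^{-1}$. So a set of such words with mass $O(e^{-m^\kappa})$ has negligible size.

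\begin{lemma}\label{lm:mode}
For any self-dual code $K$ of length $2(m-s)$, we have $N_k(i_2^s\oplus K)\le\frac{m+1}{s+1}F_K(\theta)\binom mt$.
\end{lemma}

\begin{proof}
Put $B_N(j)=\binom Njp^j(1-p)^{N-j}$. The identity $NB_{N-1}(j)=(N-j)B_N(j)+(j+1)B_N(j+1)$ shows that $(N+1)\max_jB_N(j)$ is nondecreasing in $N$. The words of weight $k$ have mass at most $F_K(\theta)\max_jB_s(j)$. Finally, $\max_jB_m(j)=B_m(t)$.
\end{proof}

\begin{lemma}\label{lm:near}
Let $1\le r\le m^{0.999}$, and let $K$ be self-dual of length $2r$ with no word of weight two. Then $N_k(i_2^{m-r}\oplus K)\le(1-m^{-3})\binom mt$, unless $d^2=m-2$ and $K$ is an Elkies code.
\end{lemma}

\begin{proof}
First let $x\ge14$. Use the notation $A,\mu,\gamma$ of Section~\ref{sec:codes} for the code $K$ at the angle $\theta_*$. Then $192/m\le\gamma^2\le\frac12$ by~\eqref{eq:star}. Put $\alpha(y)=\sqrt{\mu(y)}$ and $\beta(y)=\sqrt{\mu(Ay)}$. As observed in~\cite{Kom}, $2(1-F_K)=\|\alpha-\beta\|^2$.

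Let $T$ be the adjacency operator of the $r$-cube. All columns of $A$ have weight at least three, and distinct columns are at distance at least two. Hence
\[
\langle\alpha-\beta,T(\alpha+\beta)\rangle=\langle\alpha,T\alpha\rangle-\langle\beta,T\beta\rangle\ge r\gamma-r\gamma^3\ge r\gamma/2,
\qquad\|T\alpha\|^2,\ \|T\beta\|^2\le r+r^2\gamma^2 .
\]
The Cauchy--Schwarz inequality gives
\[
1-F_K(\theta)=1-F_K(\theta_*)\ge\frac{r\gamma^2}{32(1+r\gamma^2)}\ge\frac{3r}m .
\]
Lemma~\ref{lm:mode} now bounds the number of words by $(1+2r/m)(1-3r/m)\binom mt\le(1-r/m)\binom mt$.

Now let $x\le14$. The map $z\mapsto\xi=z(1-z)^2/(1+z)^4$ is invertible near $0$. Since $F_K\le1$, on a fixed small disc we have
\[
\Bigl|\sum_ib_i\xi^i\Bigr|\le\frac{(1+|z|)^r}{|1+z|^r}\le e^{O(r|\xi|)} .
\]
Cauchy's estimate at radius $\kappa i/r$ gives $|b_i|\le(O(r/i))^i$. Next, substituting $z=e^{2\mathrm i\phi}$ gives
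\[
\Gamma_i=\frac{2^m}{\pi}\Bigl(-\frac14\Bigr)^i\int_{-\pi/2}^{\pi/2}(\cos\phi)^{m-4i}(\sin\phi)^{2i}\cos(d\phi)\,d\phi .
\]
Here $\binom mt$ has order $2^m/\sqrt m$, and $4i\le r=o(m)$. Bounding the integrand by $e^{-m\phi^2/4}\phi^{2i}$, and applying Laplace's method for $i=2$, we get
\[
|\Gamma_i|\le\bigl(O(i/m)\bigr)^i\binom mt,\qquad\Gamma_2=\frac{x^4-6x^2+3+o(1)}{16m^2}\binom mt .
\]
So the terms of~\eqref{eq:gleason} with $i\ge j$ add up to $O((r/m)^j)\binom mt$, for $j=2,3$.

If $x^2\ge2$, then $r\Gamma_1\ge\kappa(r/m)\binom mt$ dominates all later terms. If $x^2\le2$, then $\Gamma_1\ge0$ and $\Gamma_2\le-\binom mt/(10m^2)$. For $r\ge12$ we have $b_2\ge r^2/24$, so the term $i=2$ dominates the later ones. For $r\le11$ there are no later terms, and $b_2$ is a nonnegative integer. The deficit is then at least $\kappa m^{-2}\binom mt$ unless $\Gamma_1=b_2=0$.
\end{proof}

\subsection{A large class in an extremal eventown}

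For a matching $M$, let $C^M$ be a self-dual code that contains the pairs of $M$ and all words of $C$ splitting none of them. It exists because these vectors are pairwise orthogonal.

\begin{lemma}\label{lm:switch}
Let $C'$ be a self-dual code containing $s\ge0.9m$ disjoint pairs. Suppose that their largest class with respect to $C$ has size $s_1$. Then, up to a negligible error,
\[
N_k(C\cap C')\le\Bigl(1-\frac{s-s_1}{2m}\Bigr)N_k(C').
\]
\end{lemma}

\begin{proof}
The words of $C'$ containing none of the $s$ pairs have mass at most $(1-p)^s\le e^{-0.9t}$, so we may discard them. Choose $c$ uniformly among the other words of weight $k$ in $C'$. Then choose uniformly a pair $P$ contained in $c$ and a pair $P'$ disjoint from $c$. The latter exists because $2s>k$.

The word $c+P+P'$ has the same law as $c$. By symmetry, $(P,P')$ is a uniform ordered choice of two distinct pairs. So $\chi_P\ne\chi_{P'}$ with probability at least $(s-s_1)/m$. In that event $P+P'\notin C$, and one of $c$ and $c+P+P'$ lies outside $C$.
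\end{proof}

\begin{lemma}\label{lm:giant}
Suppose that $N_k(C)\ge\binom mt$. In case (ii) of Theorem~\ref{th:exact}, suppose also that $x^2\ge3\ln2+\varepsilon$. Then some matching has a class of at least $m-m^{0.999}$ pairs.
\end{lemma}

\begin{proof}
First let $x\le d^{0.01}$, and take the matching from Lemma~\ref{lm:key}. Then $\E[Rg_x(u)]\ge1-O(d^{-0.1})$.

Suppose that $\chi_*\ne1$, so that $\E R=1$. Since $x^2\ge1-2/m$, Lemma~\ref{lm:calc} gives $g_x(u)\le1-u^2/5+O(1/m)$. Hence $\E[Ru^2]=O(d^{-0.1})$, and
\[
\frac1m\sum_{P\in M}\E[R\chi_P]=1-2\E[Ru]\ge1-O(d^{-0.05}).
\]
A summand vanishes unless $\chi_P\in\{1,\chi_*\}$. These two values cannot both occur: if $\chi_P=1$, then $P\in C$ and $\chi_*(P)=-1$, whereas $\chi_{P'}(P)=1$ for every $P'\in M$. So one class has $m-O(md^{-0.05})$ pairs.

Suppose that $\chi_*=1$. Then we are in case (ii). By~\eqref{eq:flip} and Lemma~\ref{lm:calc}, $\E[u(1-u)]=O(d^{-0.1}/\varepsilon)$. If the classes have sizes $s_i$, then $\E(1-2u)^2=\sum_i(s_i/m)^2\le\max_is_i/m$. This again gives the claim.

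Now let $x>d^{0.01}$. Then $x^2\ge\kappa m^{0.01}$, and $\theta_*^2\ge\kappa m^{-0.99}$ by~\eqref{eq:star}. Also $F(\theta_*)=F(\theta)\ge1/(m+1)$. Lemma~\ref{lm:inverse} gives a matching $M$ with $\rho=O(\log m)$ and $f=O(m^{0.99}\log^2m)$.

As long as some word splits at least one but fewer than $m^{0.992}$ pairs, delete those pairs from $M$. Each deletion lowers $\rho$, so at the end $s=|M|\ge m-m^{0.995}$. By (M2), the words that split some pair have mass at most
\[
2^\rho(1-x^2/m)^{m^{0.992}/2}=O(e^{-m^\kappa}).
\]
All other words lie in $C^M$. Lemmas~\ref{lm:mode} and~\ref{lm:switch} give
\[
1\le\Bigl(1-\frac{s-s_1}{2m}\Bigr)\frac{m+1}{s+1}+O(e^{-m^\kappa}),
\]
where $s_1$ is the size of the largest class. Hence $s_1=m-O(m^{0.995})$.
\end{proof}

\subsection{Combinatorial argument}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
For $d^2<m-2$, the atomic family is not optimal by~\eqref{eq:gleason}. In case (ii) with $m-2\le d^2\le(3\ln2-\varepsilon)m$, the part of Theorem~\ref{th:main} already proved applies, and $G_1(x)\ge2^{3/2}e^{-x^2/2}\ge e^{\varepsilon/2}$. So the atomic family is not optimal there either.

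In the remaining range we may assume $t\ge m^{0.1}$. Let $C$ be a self-dual code containing an extremal family, so that $N_k(C)\ge\binom mt$. Let $M$ be the class given by Lemma~\ref{lm:giant}, viewed as a matching. Write $C'=C^M=i_2^{m-r}\oplus K$, where $K$ has no word of weight two and $0\le r\le m^{0.999}$.

A word of $C\setminus C'$ splits every pair of $M$. If it has weight $k$, then $S_J=2d$, where $J$ is the set of at most $2m^{0.999}$ uncovered points. By~\eqref{eq:tail}, there are at most $2^{m+2}\exp(-d^2/(4m^{0.999}))$ such words. This is negligible, because $\binom mt\ge2^me^{-d^2/m}/(m+1)$ and $d^2\ge m-2$.

Thus $N_k(C\cap C')$ is at least $\binom mt$ minus a negligible quantity. By Lemma~\ref{lm:near}, either $r=0$, or $d^2=m-2$ and $K$ is an Elkies code. In both cases $N_k(C')=\binom mt$ and $r\le11$. By Lemma~\ref{lm:switch}, the $m-r$ pairs of $C'$ must then form a single class with respect to $C$. A word of $C\setminus C'$ therefore splits all of them, and has weight at least $m-11>k$. So the extremal family is exactly the set of words of weight $k$ in $C'$.

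Conversely, for $d^2=m-2$ all seven Elkies codes give extremal families, by~\eqref{eq:gleason}. Every word of $K$ extends to a member of such a family, and $K^\perp=K$ has no word of weight two. So exactly $m-r$ pairs of points are not separated by any member. Hence these seven families and the atomic one are pairwise non-isomorphic.
\end{proof}

For $x\ge2$ we have $G(x)=1$, and Theorem~\ref{th:exact} gives $\mev(2m,2t)=\binom mt$. This completes the proof of Theorem~\ref{th:main}.

\begin{remark}\label{rem:open}
When $d$ is bounded, $\mev(n,k)$ has order $2^m$. Indeed, take $k$ disjoint ordered pairs and choose one point from each, using an even number of first points. This gives a uniform eventown of size $2^{m-d-1}$. We have not determined the constant in this regime.

In case (ii) of Theorem~\ref{th:exact} the threshold is located only asymptotically. We have not computed the lower bound required on $m$, so finitely many pairs $(n,k)$ in case (i) are left open. As in~\cite{CP}, odd $n$ is not treated.
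\end{remark}

\end{document}
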